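# Algebras of reduced E-Fountain semigroups beyond the order and ample hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein proved that the algebra of a reduced E-Fountain semigroup is the contracted algebra of its category, assuming a one-sided ample condition and an order hypothesis. We replace the order hypothesis by a necessary and sufficient condition for his map to be an isomorphism. We also replace the ample condition by a strictly weaker, self-dual one. For finite semigroups satisfying both ample conditions, our criterion decides whether any isomorphism exists. The method gives a common generalization of the isomorphism theorems of Stein and Wang. It also gives a finite EI-Ehresmann semigroup whose algebra is not that of its category, a case left open by Margolis and Stein.

## 1. Introduction

Throughout, $k$ is a nonzero commutative unital ring. Algebras need not be unital, and the zero algebra counts as unital.

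Let $S$ be a semigroup and $E$ a set of idempotents such that $ef=e\iff fe=e$ for $e,f\in E$. Write $e\le f$ when these equalities hold. We call $S$ *reduced $E$-Fountain* if every $a\in S$ has a least right identity $a^*$ and a least left identity $a^+$ in $E$. From now on $S$ is such a semigroup.

The graph $\mathcal C(S)$ has object set $E$, a morphism $C(a):a^*\to a^+$ for each $a\in S$, and zero morphisms. Its contracted algebra $A=k_0\mathcal C(S)$ has basis $\{C(a)\}$ and product

$$
C(b)C(a)=\begin{cases}C(ba)&\text{if } b^*=a^+,\ (ba)^+=b^+,\ (ba)^*=a^*,\\0&\text{otherwise.}\end{cases}
$$

This product is associative exactly when $\mathcal C(S)$ is a category. The generalized right and left ample conditions are:

- **(RA)** $(ba)^*=a^*$ implies $(ba^+)^*=a^+$.
- **(LA)** $(ab)^+=a^+$ implies $(a^*b)^+=a^*$.

Write $c\trianglelefteq a$ if $c\in aE$. When every $aE$ is finite, define a linear map

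$$\varphi:kS\to A,\qquad \varphi(a)=\sum_{c\in aE}C(c).$$

### Known results

**Stein's theorem** [1, Lemma 3.8, Theorems 3.10 and 3.12]. *Condition (RA) implies that $\mathcal C(S)$ is a category. If every $aE$ is finite, then (RA) holds if and only if $\mathcal C(S)$ is a category and $\varphi$ is an algebra homomorphism. If $\trianglelefteq$ is contained in a principally finite partial order, then $\varphi$ is bijective.*

Here *principally finite* means that each element has finitely many predecessors. We call the last assumption the *order hypothesis*.

To my knowledge this is the strongest previous theorem of its kind. It contains results of Solomon [5], Steinberg [6, 7], Guo and Guo [8] and Stein [2]. In another direction, Wang [3] identified the algebras of certain P-Ehresmann semigroups with algebras of partial semigroups. Stein [2, §5] asked for a common generalization of his result and Wang's. Shahzamanian [10] has used related Möbius transforms to compute determinants, again working with a partial order.

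### New results

Let $F$ be the subsemigroup generated by $E$. Let $F_e$ be the possibly empty subsemigroup generated by $\{f\in E:f<e\}$. For finite $X\subseteq S$, let $Z_X$ be the $X\times X$ matrix whose $(c,a)$ entry is $1$ if $c\in aE$ and $0$ otherwise. Consider the following conditions.

- **(Fin)** Each $eF$, for $e\in E$, is finite.
- **(Det)** $\det Z_R$ is a unit of $k$ for every $\mathcal R$-class $R$ of $F$ that contains an idempotent.
- **(MA)** If $b^*=a^+=e$ and $w\in F_e$, then $(bwa)^+\ne b^+$ or $(bwa)^*\ne a^*$.

Condition (Fin) says that $\trianglelefteq$ lies in a principally finite *preorder*, so every finite semigroup satisfies it. The order hypothesis implies (Fin) and makes every $Z_R$ the $1\times1$ matrix $(1)$. The *mixed ample* condition (MA) is self-dual and follows from either (RA) or (LA).

**Theorem A.** *Assume (Fin).*

1. *The map $\varphi$ is bijective if and only if (Det) holds. Hence $\mathcal C(S)$ is a category and $\varphi$ is an algebra isomorphism if and only if (RA) and (Det) hold.*
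2. *If (Det) holds, then $kS$ is isomorphic to the algebra of a $k$-linear category on $E$ whose morphisms $e\to f$ have a basis indexed by $\{a:a^*=e,\ a^+=f\}$. If (MA) also holds, then $\mathcal C(S)$ is a category and*
$$kS\cong k_0\mathcal C(S).$$
*The isomorphism is explicit, and equals $\varphi$ under (RA).*
3. *Let $S$ be finite and satisfy (RA) and (LA). Then the $k$-algebras $kS$ and $k_0\mathcal C(S)$ are isomorphic, by any map, if and only if (Det) holds.*

Two further theorems do not need (Fin). Call $(f,e)\in E\times E$ *linked* if $(fe)^+=f$ and $(fe)^*=e$, and form the formal sum

$$P=\sum_{(f,e)\text{ linked}}C(fe).$$

When $\mathcal C(S)$ is a category, let $A^P$ be the module $A$ with product $X\circ Y=XPY$. Only finitely many terms of $P$ contribute to each product.

**Theorem B.** *Suppose that $(E,\le)$ is principally finite, every $kF_e$ is unital, and (MA) holds. Then $\mathcal C(S)$ is a category and $kS\cong A^P$.*

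Both Stein's and Wang's isomorphisms are instances of Theorem B (Section 7).

Let $\widehat A$ be the ring of formal sums $\sum x_aC(a)$ having, for each $f$, only finitely many nonzero terms with $a^+=f$. Its identity is $\sum_eC(e)$. Put $v_e=\sum_{f<e}C(f)$ and $P_{<e}=v_ePv_e$. The last theorem assumes only the finiteness needed to define $\varphi$.

**Theorem C.** *Suppose every $aE$ is finite and (RA) holds. Then $\varphi$ is an isomorphism if and only if $P$ is invertible in $\widehat A$ and every $P_{<e}$ is invertible in $v_eAv_e$.*

The proofs use idempotents analogous to the Jones–Wenzl projectors and to the idempotents of Solomon and Rukolaĭne (see [5, 9]). The resulting basis resembles that of Denton, Hivert, Schilling and Thiéry for $\mathcal J$-trivial monoids [11]. Sandwich products and the reduction to regular classes come from Munn–Ponizovskiĭ theory (see [13]).

## 2. Preliminaries

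We assume throughout that $(E,\le)$ is principally finite. The hypotheses of each theorem imply this, since $\{f:f\le e\}\subseteq eE$. We constantly use

$$ae=a\iff a^*\le e,\qquad ea=a\iff a^+\le e,\qquad (ba)^*\le a^*,\qquad (ba)^+\le b^+.$$

If $c=af$ with $f\in E$, then $c^*\le f$ and $c=afc^*=ac^*$. Therefore

$$e\mapsto ae\ \text{ is a bijection from }\{e\in E:(ae)^*=e\}\text{ onto }aE.\tag{1}$$

When every $aE$ is finite, define $\zeta:kS\to kS$ by $\zeta(a)=\sum_{c\in aE}c$. This is $\varphi$ with the target basis renamed.

Let $E'$ be a down-set of $E$, and let $T$ be a subsemigroup with $E'\subseteq T\subseteq\{a:a^+,a^*\in E'\}$. Then $T$ is reduced $E'$-Fountain with the same unary operations, and it inherits (RA) and (LA). We write $\zeta_T$ and $\varphi_T$ for its maps. Examples are $F$, $eFe$, $eSe$ and

$$S_{<e}=\{a\in S:a^+<e,\ a^*<e\}\supseteq F_e.$$

**Lemma 1.** *Under (RA), $f<a^+$ implies $(fa)^*<a^*$. This property implies (MA). Dually, (LA) implies (MA).*

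*Proof.* If $f<a^+$ and $(fa)^*=a^*$, then (RA) gives $f=(fa^+)^*=a^+$, a contradiction. For $w\in F_{a^+}$ we have $w^*<a^+$, so $(bwa)^*\le(w^*a)^*<a^*$. ∎

## 3. Projectors and the sandwich product

Say that $S$ *has projectors* if every $kS_{<e}$ has an identity $q_e$. An identity $q$ of $kF_e$ is also an identity of $kS_{<e}$, because $qc=qc^+c=c$ and $cq=cc^*q=c$.

In this section assume that $S$ has projectors, and put

$$p_e=e-q_e,\qquad [a]=p_{a^+}\,a\,p_{a^*}.$$

Then $p_e^2=p_e=ep_e=p_ee$, and $fp_e=p_ef=0$ for $f<e$. Hence, whenever $c^+\le f$ and $c^*\le e$,

$$p_f\,c\,p_e=\begin{cases}[c]&\text{if }(c^+,c^*)=(f,e),\\0&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 2.** *Both $\{[a]\}_{a\in S}$ and $\{ap_{a^*}\}_{a\in S}$ are bases of $kS$. The $[a]$ with $(a^+,a^*)=(f,e)$ form a basis of $p_f\,kS\,p_e$.*

*Proof.* Both $[a]-a$ and $ap_{a^*}-a$ are combinations of elements $c$ with $(c^+,c^*)<(a^+,a^*)$ in the product order, which is principally finite. So the maps $a\mapsto[a]$ and $a\mapsto ap_{a^*}$ differ from the identity by locally nilpotent maps, and are bijective. Finally, $p_f\,kS\,p_e$ is spanned by the elements $p_f(fae)p_e$, to which (2) applies. ∎

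Let $\Lambda$ be the algebra of finitely supported $E\times E$ matrices $X$ with $X_{fe}\in p_f\,kS\,p_e$. It is the algebra of a $k$-linear category on $E$. It is also a right ideal in the unital ring $\widehat\Lambda$ of row-finite matrices of the same kind.

Let $\lambda(a)$ be the matrix whose only nonzero entry is $[a]$, in position $(a^+,a^*)$. By Lemma 2, the $\lambda(a)$ form a basis of $\Lambda$, and summing the entries gives a linear bijection

$$\sigma:\Lambda\to kS,\qquad \lambda(a)\mapsto[a].$$

Let $\Pi$ be the matrix $(p_fp_e)_{f,e}$. Since $p_fp_e=p_f(fe)p_e$, equation (2) gives $\Pi=\sum_{(f,e)\text{ linked}}\lambda(fe)$. For $X,Y\in\Lambda$,

$$\sigma(X\Pi Y)=\sum_{g,f,e,h}X_{gf}\,p_fp_e\,Y_{eh}=\sigma(X)\sigma(Y).\tag{3}$$

**Proposition 3.** *Suppose every $aE$ is finite. Then $\Phi(x)=\sigma^{-1}(x)\Pi$ defines an algebra homomorphism $kS\to\Lambda$, and*

$$\sigma\Phi(a)=\sum_{c\in aE}c\,p_{c^*}.\tag{4}$$

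*The following are equivalent: $\zeta$ is bijective; $\Phi$ is bijective; $\Pi$ is invertible in $\widehat\Lambda$. If $E$ is finite, they are also equivalent to $kS$ being unital.*

*Proof.* Since each $fE$ is finite, $\Pi$ is row-finite. So $\Phi$ is defined, and it is multiplicative by (3).

Summing entries gives $\sigma\Phi(a)=\sum_e ap_e$. The term $ap_e=(ae)p_e$ vanishes unless $(ae)^*=e$, so (1) gives (4). By (4) and Lemma 2, $\Phi$ is $\zeta$ followed by a linear bijection. This proves the first equivalence.

If $\Pi$ is invertible, then $X\mapsto X\Pi$ is bijective on $\Lambda$. Conversely, suppose this map is bijective. Choose $Q_e\in\Lambda$ with $Q_e\Pi=\lambda(e)$. Injectivity gives $\lambda(e)Q_e=Q_e$. Thus $Q=\sum_eQ_e$ is row-finite and $Q\Pi=1$. Each row of $\Pi Q-1$ lies in $\Lambda$ and is killed by right multiplication by $\Pi$, so $\Pi Q=1$.

If $E$ is finite, then $\Lambda$ is unital, so bijectivity of $\Phi$ makes $kS$ unital. Conversely, if $\sigma(U)$ is an identity of $kS$, then (3) gives $U\Pi=1=\Pi U$. ∎

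**Proposition 4.** *Suppose that either (RA) holds, or (MA) holds and $q_e\in kF_e$ for all $e$. Then $\mathcal C(S)$ is a category, and $C(a)\mapsto\lambda(a)$ is an algebra isomorphism $A\to\Lambda$ that identifies $P$ with $\Pi$. Under (RA) it identifies $\varphi$ with $\Phi$.*

*Proof.* If $b^*\ne a^+$, then $\lambda(b)\lambda(a)=0$. If $b^*=a^+=e$, then

$$[b][a]=p_{b^+}\,ba\,p_{a^*}-p_{b^+}\,bq_ea\,p_{a^*}.$$

Under the second hypothesis, the last term vanishes by (MA) and (2).

Under (RA), Lemma 1 gives $(wa)^*\le(w^*a)^*<a^*$ for all $w\in S_{<e}$. Thus $q_eap_{a^*}=0$, and the last term vanishes again. This also shows that $[a]=ap_{a^*}$.

In both cases, (2) shows that the $\lambda(a)$ multiply exactly as the $C(a)$ do. In particular $A$ is associative. Under (RA), equation (4) becomes $\Phi(a)=\sum_{c\in aE}\lambda(c)$. ∎

**Proof of Theorem B.** The identities of the algebras $kF_e$ provide projectors. Apply Proposition 4 and (3). ∎

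## 4. Existence of projectors

Suppose every $aE$ is finite. Following [4], consider the left $kS$-modules

$$M_e=kSe\Big/\sum_{f<e}kSf.$$

The classes $\bar c$ with $c^*=e$ form a basis of $M_e$. Define $\pi_e:kS\to M_e$ by $\pi_e(x)=x\bar e$. By (1), the module homomorphism

$$\pi=(\pi_e)_e:kS\to\bigoplus_eM_e$$

sends $a$ to $\sum_{c\in aE}\bar c$. So $\pi$ is again $\zeta$ with the target basis renamed. Note that

$$\pi_f(xe)=\pi_f(x)\qquad\text{for }f\le e.\tag{5}$$

**Proposition 5.** *Suppose $\zeta$ is bijective. If $S$ is finite or satisfies (RA), then $S$ has projectors.*

*Proof.* Put $\eta_e=\pi^{-1}(\bar e)$. Then $\pi(x\eta_e)=x\bar e=\pi_e(x)$ for all $x$. Taking $x=\eta_f$, $x=e$ and $x=f$ shows that the $\eta_e$ are orthogonal idempotents, that $e\eta_e=\eta_e$, and that $f\eta_e=0$ for $f<e$.

Put $u_e=\sum_{f\le e}\eta_f$. We claim that

$$u_ee=e.\tag{6}$$

Suppose $S$ is finite. By (5), the map $(\pi_f)_{f\le e}:kSe\to\bigoplus_{f\le e}M_f$ is surjective. Both sides are free of rank $|Se|$, so it is injective. It sends both $u_ee$ and $e$ to $(\bar f)_{f\le e}$, which proves (6).

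Suppose instead that (RA) holds. Then $\varphi$ is an algebra isomorphism with $\varphi(\eta_f)=C(f)$. Every term $C(c)$ of $\varphi(e)$ has $c^+\le e$. Hence $\varphi(u_e)\varphi(e)=\varphi(e)$, which proves (6).

Now set

$$q=e-\eta_ee=\sum_{f<e}\eta_fe.$$

For $f<e$ we have $f\eta_e=0$ and $\eta_ef=\eta_eu_ff=0$. Hence $fq=qf=f$.

Since $\eta_f=f\eta_f$, every $c$ in the support of $q$ has $c^+<e$. Also $q\in kSe$, and $\pi_e(q)=0$ by (5), so every such $c$ has $c^*<e$. Thus $q\in kS_{<e}$. For $c\in S_{<e}$ we get $qc=qc^+c=c$ and $cq=cc^*q=c$. ∎

**Proof of Theorem C.** Fix $e$ and put $T=S_{<e}$. This semigroup satisfies (RA) and has finitely many distinguished idempotents. Its contracted category algebra is $v_eAv_e$, its sandwich element is $P_{<e}$, and $T_{<f}=S_{<f}$ for $f<e$.

Suppose $kS_{<f}$ is unital for all $f<e$. Propositions 3 and 4, applied to $T$, show that $kS_{<e}$ is unital if and only if $P_{<e}$ is invertible. By induction on $e$, $S$ has projectors if and only if every $P_{<e}$ is invertible.

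Together with Proposition 5, this shows that either side of the asserted equivalence implies that $S$ has projectors and that every $P_{<e}$ is invertible. Given projectors, Propositions 3 and 4 say that $\varphi$ is bijective exactly when $P$ is invertible. ∎

## 5. The determinant criterion

Assume (Fin). Each set $aF=a(a^*F)$ is finite and contains $a$. Partition $S$ into finite *blocks*, putting $a$ and $b$ in the same block when $aF=bF$. The blocks that meet $F$ are exactly the $\mathcal R$-classes of $F$.

**Lemma 6.** *The map $\zeta$ is bijective if and only if $\det Z_\Omega$ is a unit for every block $\Omega$.*

*Proof.* Every finite subset of $S$ lies in a finite set $X$ with $XE\subseteq X$. Such an $X$ is a union of blocks, and $\zeta$ acts on $kX$ by the matrix $Z_X$. Order the blocks compatibly with inclusion of the sets $aF$. Then $Z_X$ is block triangular, so

$$\det Z_X=\prod_{\Omega\subseteq X}\det Z_\Omega.$$

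This proves sufficiency.

Conversely, if $\zeta$ is bijective, it remains so over each residue field $K=k/\mathfrak m$. It is then injective on $KX$, so $\det Z_X\notin\mathfrak m$. This holds for every maximal ideal $\mathfrak m$, so $\det Z_X$ is a unit. ∎

**Proof of Theorem A(1).** Necessity of (Det) follows from Lemma 6. For sufficiency, we may pass to residue fields. We must then show that, over a field $K$, (Det) implies $\det Z_\Omega\ne0$ for every block $\Omega$.

For a finite-dimensional right $KF$-module $V$, put $V_e=Ve/\sum_{f<e}Vf$. Call $V$ *good* if the map

$$V\to\prod_{e\in E}V_e,\qquad v\mapsto(ve)_e$$

is surjective.

*Step 1: quotients and extensions of good modules are good.* For a submodule $W\subseteq V$, the sequence

$$W_e\to V_e\to(V/W)_e\to0$$

is exact. Indeed, if $v\in Ve$ maps to zero, then $v=v'+w$ with $v'\in\sum_{f<e}Vf\subseteq Ve$, and so $w\in W\cap Ve=We$. Taking products over $e$ preserves exactness. It follows at once that quotients of good modules are good.

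Now suppose $W$ and $V/W$ are good, and take an element of $\prod V_e$. Choose $v\in V$ with the same image in $\prod(V/W)_e$. The difference comes from $\prod W_e$, and hence from $W$. So $V$ is good.

*Step 2: blocks as modules.* Let $\Omega$ be the block of $a$. Regard $K\Omega$ as the quotient of the right module $K[aF]$ by the span of $aF\setminus\Omega$. Then $(K\Omega)e$ has basis $\{c\in\Omega:c^*\le e\}$, so $(K\Omega)_e$ has basis $\{c\in\Omega:c^*=e\}$. By (1), the map defining goodness has matrix $Z_\Omega$. Thus $K\Omega$ is good if and only if $\det Z_\Omega\ne0$.

*Step 3: every simple module $V$ is good.* If $VF=0$, then all $V_e$ vanish. Otherwise choose $x\in F$ with $Vx\ne0$ and $|xF|$ minimal, and let $R$ be the block of $x$. Minimality gives $Vy=0$ for $y\in xF\setminus R$. Choose $v$ with $vx\ne0$. Then $y\mapsto vy$ induces a nonzero, hence surjective, homomorphism $KR\to V$.

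Since $Vx\neq0$, some $y\in R$ satisfies $yx\in R$. Therefore $y(xF)=xF$, so left multiplication by $y$ permutes the finite set $xF$. This set contains $y$, so $y^{n+1}=y$ for some $n\ge1$. Then $y^n$ is an idempotent in $R$. By (Det) and Step 2, $KR$ is good, and so is its quotient $V$.

By Steps 1 and 3, every finite-dimensional module is good. Step 2 and Lemma 6 now show that $\varphi$ is bijective. The second sentence of A(1) follows from the homomorphism part of Stein's theorem. ∎

**Lemma 7.** *Under (Fin) and (Det), every $kF_e$ is unital.*

*Proof.* By Theorem A(1) applied to $F$, the map $\zeta_F$ is bijective. Let $U=eFe$, a finite semigroup with distinguished idempotents $\{f:f\le e\}$.

Given $c\in U$, choose $x\in kF$ with $\pi(x)=\bar c$. For $f\le e$, equation (5) gives $\pi_f(exe)=e\pi_f(x)$. This equals $\bar c$ if $f=c^*$ and $0$ otherwise. Hence $\zeta_U(exe)=c$. So $\zeta_U$ is surjective, and therefore bijective.

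The subsemigroup $T=F_e\cup\{e\}$ of $U$ is generated by $\{f:f\le e\}$, so its blocks are blocks of $U$. By Lemma 6, $\zeta_T$ is bijective. By Proposition 5, the finite semigroup $T$ has projectors. Since $T_{<e}=F_e$, the algebra $kF_e$ is unital. ∎

**Proof of Theorem A(2).** By Lemma 7, $S$ has projectors with $q_e\in kF_e$. By A(1) and Proposition 3, $\Phi:kS\to\Lambda$ is an isomorphism. Lemma 2 supplies the stated bases. Under (MA), Proposition 4 identifies $\Lambda$ with $k_0\mathcal C(S)$. The isomorphism is given by (4), and equals $\varphi$ under (RA). ∎

**Corollary 8.** *If $F$ is finite, then (Det) holds if and only if $kF$ and all the $kF_e$ are unital. In particular, (Det) is then self-dual.*

*Proof.* Apply Lemma 7, Proposition 3 and Theorem A(1) to $F$. ∎

## 6. Arbitrary isomorphisms

**Lemma 9.** *Let $S$ be finite and satisfy (RA) and (LA), and let $k$ be a field. If $\varphi(kS)+N=A$ for a nilpotent ideal $N$, then $P$ is invertible.*

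*Proof.* We first show that, for $a\in S$,

$$P\varphi(a)=\sum_{\substack{f,e\in E\\(fae)^+=f,\ (fae)^*=e}}C(fae).\tag{7}$$

Multiply both sides by $C(f)$ on the left and $C(e)$ on the right. If $(ae)^*\ne e$, both sides become zero. Otherwise put $c=ae$ and $g=c^+$. The left side becomes $C(fg)C(c)$ if $(f,g)$ is linked, and zero if not. When it is nonzero, it equals $C(fc)$, with $(fc)^+=f$ and $(fc)^*=e$.

Conversely, suppose $(fc)^+=f$ and $(fc)^*=e$. Then (RA) gives $(fg)^*=g$. Also $f=(fgc)^+\le(fg)^+\le f$. So $(f,g)$ is linked and the product is $C(fc)$. This proves (7).

By the dual argument using (LA), the right side of (7) equals $\big(\sum_{c\in Ea}C(c)\big)P$. Hence $P\varphi(kS)\subseteq AP$, and $AP+N$ is a two-sided ideal. It contains $C(e)PC(e)=C(e)$ for every $e$, so it contains $1$.

Thus $XP=1-n$ for some $X\in A$ and $n\in N$. So $P$ is left invertible, and it is invertible because $A$ is finite-dimensional. ∎

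**Proof of Theorem A(3).** Sufficiency of (Det) is A(1). Conversely, suppose $kS\cong A$. This isomorphism persists over every residue field, and (Det) can be tested on residue fields. So we may assume that $k$ is a field.

*The ideal $I=\ker\varphi$ is nilpotent.* If $x\in I$, then $\pi_e(x)=0$ for every $e$. Therefore

$$I\cdot kSe\subseteq Ie\subseteq\sum_{f<e}kSf.$$

Iterating gives $I^{|E|}\,kS=0$.

*The element $P$ is invertible.* Let $N=\operatorname{Rad}A$. Since $I$ and $N$ are nilpotent, so is the ideal $J=\varphi^{-1}(N)$. Using $kS\cong A$, we get

$$\dim A/N=\dim kS/\operatorname{Rad}(kS)\le\dim kS/J.$$

So the injection $kS/J\to A/N$ is onto, that is, $\varphi(kS)+N=A$. Lemma 9 applies.

*Each $P_{<e}$ is invertible.* Put $T=eSe$ and $u=v_e+C(e)$. Then $k_0\mathcal C(T)=uAu$, and $\varphi_T(x)=\varphi(x)u$ for $x\in kT$. We also have $\varphi(e)u=u$ and $u\varphi(e)=\varphi(e)$.

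Given $Y\in uAu$, write $Y=\varphi(x)+n$ with $n\in N$. Then

$$Y=\varphi(e)Yu=\varphi_T(exe)+\varphi(e)nu\in\varphi_T(kT)+uNu.$$

By Lemma 9 applied to $T$, the element $uPu$ is invertible in $uAu$. For $f<e$, neither $(f,e)$ nor $(e,f)$ is linked. So $uPu=P_{<e}+C(e)$ is block diagonal, and $P_{<e}$ is invertible.

By Theorem C, $\varphi$ is bijective. By A(1), (Det) holds. ∎

## 7. Consequences, examples and sharpness

### The theorems of Stein and Wang

Under (RA) and the order hypothesis, Lemmas 1 and 7 verify the hypotheses of Theorem B. Moreover $P$ is invertible, so $X\mapsto XP$ identifies $A^P$ with $A$. The composite isomorphism is Stein's $\varphi$.

Theorem B also applies when $P$ is not invertible.

**Corollary 10.** *Suppose (MA) holds and, for each $e$, the set $\{f:f\le e\}$ is finite and its elements commute. Then $kS\cong A^P$.*

*Proof.* If $f,g\in E$ commute, then $(fg)^*\le f,g$. Hence $fg=fg(fg)^*=(fg)^*\in E$. So $F_e$ is empty or a finite semilattice, and $kF_e$ is a finite product of copies of $k$ [5]. Apply Theorem B. ∎

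Suppose in addition that the congruence identities $(ba)^*=(b^*a)^*$ and $(ba)^+=(ba^+)^+$ hold. Then $C(b)\circ C(a)=C(ba)$ when $(b^*,a^+)$ is linked, and the product is zero otherwise. So $A^P$ is the algebra of the partial semigroup obtained by keeping only these products.

Wang [3] obtains this description for left or right P-restriction, locally Ehresmann, P-Ehresmann semigroups with principally finite $E$. These satisfy the congruence identities, and projections below a given projection commute. In them, $(f,e)$ is linked exactly when $fef=f$ and $efe=e$.

The right P-restriction identity [12] is $a(ba)^*=a^+b^*a$. For $b=f<a^+$ it gives $a(fa)^*=fa\ne a$, so $(fa)^*<a^*$. Thus (MA) holds by Lemma 1, and the left case is dual. Corollary 10 therefore contains Wang's isomorphism.

### Both hypotheses are strictly weakened

**Example 1: (Det) without the order hypothesis.** Let $\Gamma$ be an $n\times n$ zero-one matrix with ones on the diagonal. Let $S$ consist of a zero $z$ and the pairs $(i,j)$ with $1\le i,j\le n$, where

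$$(i,j)(l,m)=\begin{cases}(i,m)&\text{if }\Gamma_{jl}=1,\\z&\text{otherwise.}\end{cases}\tag{8}$$

With $E=\{z\}\cup\{(i,i)\}$, both (RA) and (LA) hold. We have $\zeta(i,j)=z+\sum_l\Gamma_{jl}(i,l)$, so $\det\zeta=(\det\Gamma)^n$. Here (Det) is the classical condition that the sandwich matrix be invertible. For

$$\Gamma=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}$$

it holds over every $k$, although $(1,1)\trianglelefteq(1,2)\trianglelefteq(1,1)$.

**Example 2: (MA) without (RA) or (LA).** Let $X$ and $Y$ be disjoint finite sets. Let $S$ consist of the binary relations on $X\cup Y$ with the following two properties.

- If $u\to x$ with $x\in X$, then $u\in X$ and $x$ is the only successor of $u$.
- If $y\to v$ with $y\in Y$, then $v\in Y$ and $y$ is the only predecessor of $v$.

Both properties are preserved by composition, which we write from right to left. For $Y=\emptyset$ we get the monoid of partial functions, and for $X=\emptyset$ its opposite.

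Let $E$ be the set of partial identities. Then $a^*$ and $a^+$ are the identities on the domain and image of $a$. Since $F=E$ is a semilattice, (Det) holds.

To check (MA), let $b^*=a^+=e$, and let $f<e$ omit a point $t$ of $e$. If $t\in X$, any $a$-predecessor of $t$ lies outside the domain of $fa$, so $(bfa)^*<a^*$. If $t\in Y$, then dually $(bfa)^+<b^+$. Hence $kS\cong k_0\mathcal C(S)$ for every $k$.

If $|X|,|Y|\ge2$, the full relation from $X$ to $Y$ violates the first conclusion of Lemma 1 and its dual. So neither (RA) nor (LA) holds.

### Condition (MA) cannot be dropped

Suppose the elements of $E$ commute. Then $E$ is a semilattice and $S$ has projectors, as in Corollary 10. The only linked pairs are the $(e,e)$, so the $p_e$ are orthogonal. Those with $f\le e$ form a basis of $k\{f:f\le e\}$, and hence $e=\sum_{f\le e}p_f$.

**Proposition 11.** *Suppose the elements of $E$ commute and $k$ has characteristic zero. The linear bijection $A\to kS$ given by $C(a)\mapsto[a]$ is multiplicative if and only if (MA) holds.*

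*Proof.* Sufficiency follows from Proposition 4 and (3), since $\Pi=1$.

For necessity, let $b^*=a^+=e$. For $f\le e$ put

$$x_f=p_{b^+}\,bp_fa\,p_{a^*}=\big(p_{b^+}(bf)p_f\big)\big(p_f(fa)p_{a^*}\big).$$

By (2) and multiplicativity, each $x_f$ is zero or one of the basis elements $[c]$. Multiplicativity also gives

$$x_e=[b][a]=p_{b^+}\,ba\,p_{a^*}=\sum_{f\le e}x_f.$$

In characteristic zero this forces $x_f=0$ for all $f<e$. Therefore, for $f<e$,

$$p_{b^+}\,bfa\,p_{a^*}=\sum_{g\le f}x_g=0.$$

By (2), this is (MA). ∎

An *Ehresmann* semigroup is a reduced $E$-Fountain semigroup in which $E$ is a semilattice and the congruence identities hold. Its nonzero morphisms form an ordinary category with algebra $A$. It is *EI-Ehresmann* if every endomorphism in that category is invertible.

Margolis and Stein [4] left open the possibility that $kS\cong A$ for every finite EI-Ehresmann semigroup. This fails even when the category is a poset.

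**Example 3.** On $\{1,2,3,4\}$ take the partial identities

$$z=\emptyset,\quad h=\mathrm{id}_{\{1\}},\quad f=\mathrm{id}_{\{2\}},\quad e=\mathrm{id}_{\{2,3\}},\quad g=\mathrm{id}_{\{4\}},$$

and the relations

$$a=\{1\to2,\ 1\to3\},\quad a'=\{1\to2\},\quad b=\{2\to4,\ 3\to4\},\quad b'=\{2\to4\},\quad c=\{1\to4\}.$$

These ten relations are closed under composition and under taking domain and image identities. They therefore form an Ehresmann semigroup $S$. Its category consists of the isolated object $z$ and a commutative square,

$$C(b)C(a)=C(c)=C(b')C(a').$$

We show that $kS\not\cong A$ for every $k$. It suffices to treat fields.

The radical of $A$ is spanned by the five non-identity morphisms. Within this radical, its two-sided annihilator is spanned by $C(c)$, and has dimension $1$.

The radical of $kS$ is spanned by

$$[a]=a-a',\quad[b]=b-b',\quad[a']=a'-z,\quad[b']=b'-z,\quad[c]=c-z,$$

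since these span a nilpotent ideal with quotient $k^5$. Now $[b][a]=c-c-c+c=0$, and the only nonzero product among these five elements is $[b'][a']=[c]$. The corresponding annihilator is spanned by $[a]$, $[b]$ and $[c]$, and has dimension $3$. So the algebras are not isomorphic.

### Theorem A(3) needs both ample conditions

**Example 4.** Let $S$ consist of an identity $1$, a zero $z$, and the pairs $(i,j)$ with $i\le2$ and $j\le3$. Multiply pairs by (8), using

$$\Gamma=\begin{pmatrix}1&1&1\\1&1&0\\1&0&0\end{pmatrix}.$$

Only the first two columns affect the product. Take $E=\{z,(1,1),(2,2),1\}$. Then $(i,j)^+=(i,i)$, while $(i,j)^*=(j,j)$ for $j\le2$ and $(i,3)^*=1$.

Condition (RA) holds, because for a pair $a$ we have $ba\ne z\iff ba^+\ne z$. Condition (Det) fails for every $k$, because $Z_R$ is the all-ones matrix for $R=\{(1,1),(1,2)\}$.

Let $B\subseteq M_3(k)$ be the algebra of matrices whose last row has the form $(0,0,*)$, and let $\varepsilon_{ij}$ be the matrix units. The assignments $C(i,j)\mapsto\varepsilon_{ij}$ and $C(1)\mapsto\varepsilon_{33}$ give $A\cong k\times B$.

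Since $\det\Gamma=-1$, the assignments $(i,j)\mapsto\varepsilon_{ij}\Gamma$ and $1\mapsto I_3$ give an isomorphism $kS/kz\cong B$. As $z$ is a central idempotent, $kS\cong k\times B\cong A$. Thus under (RA) alone, an isomorphism can exist even though $\varphi$ is not one.
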